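\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\hR}{\widehat R}
\newcommand{\oR}{\overline R}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Out-of-bag validation of random forests]{Distribution-Free Consistency of the Out-of-Bag Estimates of Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

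\begin{abstract}
We study the out-of-bag estimates by which a random forest with $k$ trees and $n$ observations assesses its own performance. The results hold for every distribution, every dimension and every tree construction, including Breiman's bootstrap and fully grown trees. We prove that the out-of-bag frequency of a binary misclassification, or of the exceedance of an estimated conditional quantile, is consistent for its probability under the out-of-bag sub-forests whenever $k$ is polynomial in $n$. For votes, the mean squared error is at most of order $\min\{\sqrt k,\sqrt n\ln(nk)\}/n$, which is sharp up to a logarithm. For $k=o(n)$ we prove a Glivenko--Cantelli theorem for out-of-bag scores. It gives prediction intervals with asymptotically nominal coverage given the data, without sample splitting. For smooth losses, the out-of-bag sample is asymptotically as accurate as an independent test sample of size $n$ as soon as the variance of the forest tends to zero and $k/\sqrt n\to\infty$.
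\end{abstract}

\maketitle

\section{Introduction}

Random forests \cite{Br01} are a standard tool for classification, regression and the estimation of conditional quantiles \cite{Mei}. Their users rarely set a test sample aside. They predict each observation with the trees whose bootstrap sample missed it, and use these \emph{out-of-bag} (OOB) predictions to report errors, tune parameters and build prediction intervals. Breiman \cite{Br96}, \cite[Section 3.1]{Br01} argued from experiments that this is as accurate as a test sample of the same size as the training sample.

Elie-Dit-Cosaque and Maume-Deschamps \cite{EM} studied the consistency of conditional distribution forests with the actual bootstrap. They point to OOB cross-validation and back-testing as an advantage of the bootstrap estimator, and they leave rates and confidence intervals for further work. Like other analyses of greedy trees \cite{SBV,Chi,XCT}, theirs restricts both the regression function and the growth of the trees. Some restriction is unavoidable, since deep forests can be inconsistent \cite{Deep}. A validation procedure is most needed when such hypotheses fail, so its own justification should not depend on them.

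OOB estimation is a form of leave-one-out estimation, which is not consistent for arbitrary algorithms. Distribution-free bounds are classical for nearest neighbour and kernel rules \cite{RW,DW}, where one observation can affect few predictions. In a CART tree, one observation may change every cell. Soloff, Barber and Willett \cite{SBW} proved that a bagged average of bounded predictions nevertheless moves by only $O(n^{-1/2})$ when a typical observation is removed. This leaves two difficulties.

First, misclassification and coverage are discontinuous in the prediction. The known guarantees for OOB prediction intervals \cite{Joh} assume a consistent forest and a regular noise \cite{Zha}. For the jackknife+ variants, they give marginal coverage $1-2\beta$ in place of the nominal $1-\beta$ \cite{KXB,GKR}. Coverage given the training data fails in general for the jackknife+ \cite{BB}, and deriving it from stability requires a regularity condition or enlarged intervals \cite{LB}. Second, central limit theorems for cross-validation \cite{Bay} and for estimation without cross-fitting \cite{CSA} require a stability of order $o(n^{-1/2})$. In \cite{CSA} this is verified for subsamples of size $o(\sqrt n)$, which excludes the bootstrap. See also \cite{RP} for OOB estimation of the residual variance and \cite{Raj} for proposed standard errors.

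We resolve both difficulties for the unmodified algorithm:
\begin{enumerate}
\item OOB error rates and back-tests are consistent with no assumption on the data or on the trees (Theorem \ref{th:main}), and we determine their worst-case accuracy for votes (Proposition \ref{pr:lower});
\item the empirical distribution function of the OOB scores is uniformly consistent when $k=o(n)$ (Theorem \ref{th:gc}), which yields distribution-free coverage given the data;
\item for smooth losses, Breiman's claim holds whenever the variance of the forest vanishes, however slowly (Theorem \ref{th:smooth} and Corollary \ref{co:clt}).
\end{enumerate}
To our knowledge, (1) and (2) are the first such guarantees free of margin, density and consistency hypotheses.

Section \ref{s:rf} fixes the notation and Section \ref{s:oob} defines the estimators. The results are stated in Section \ref{s:res}. Section \ref{s:infl} analyses the influence of one observation on a forest, and Section \ref{s:proofs} deduces the theorems. We conclude in Section \ref{s:concl}. The remaining proofs are in Appendix \ref{s:app}.

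\section{Breiman's random forest}\label{s:rf}

Let $\cD_n=(Z_1,\dots,Z_n)$, $n\ge4$, be independent copies of $Z=(\bX,Y)$, with arbitrary law $P$. The $\ell$-th tree is driven by $\Theta_\ell=(\Theta^1_\ell,\Theta^2_\ell)$. Here $\Theta_\ell^1$, the \emph{bag}, consists of $n$ independent uniform draws from $\{1,\dots,n\}$ and defines the bootstrap sample $\cD_n^\star(\Theta_\ell)$. The independent variable $\Theta^2_\ell$ contains all other randomness, such as the candidate variables at each node. The $\Theta_\ell$, $1\le\ell\le k$, are i.i.d.\ and independent of $\cD_n$.

Breiman grows each tree by CART splits. We use only the fact that the \emph{output} of the tree at a point $z=(\bx,y)$ has the form
\[
u_\ell(z)=u\big(z;\cD_n^\star(\Theta_\ell),\Theta^2_\ell\big)
\]
for a measurable map $u$. Both $u$ and $P$ may depend on $n$. For $O\subset\{1,\dots,k\}$, put
\[
\bar u_O=\frac1{|O|}\sum_{\ell\in O}u_\ell,\qquad \bar u_\emptyset=0,\qquad \bar u=\bar u_{\{1,\dots,k\}} .
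\]
Let $F_\ell(\cdot|\bx)$ be the distribution function of the bootstrap responses in the leaf of $\bx$, and $m_\ell(\bx)$ its mean. The main examples are the following.
\begin{itemize}
\item[(a)] $u_\ell(z)=F_\ell(y|\bx)$. Then $\bar u$ is the estimator $F^b_{k,n}$ of \cite{EM}, and $\bar u(z)\ge\alpha$ means that $y$ is at least the estimated conditional $\alpha$-quantile.
\item[(b)] $u_\ell(z)=y-m_\ell(\bx)$. Then $\bar u$ is the residual of the regression forest.
\item[(c)] $u_\ell(z)$ indicates that a binary classification tree errs at $z$. The majority vote errs when $\bar u(z)>1/2$.
\item[(d)] $u_\ell(z)=F_\ell(\cdot|\bx)\in L^2(w)$, for a probability measure $w$ on $\RR$.
\end{itemize}
Outputs in $\{0,1\}$ are called \emph{votes}. They occur in (c), and in (a) when each leaf contains a single distinct response.

\section{Out-of-bag estimators}\label{s:oob}

\subsection{Risk estimator}
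Let $O_i$ be the set of trees whose bag does not contain $i$. Given a loss $L(z,v)$, the risk of the sub-forest $O$ is $R(O)=\int L(z,\bar u_O(z))\,dP(z)$. Define
\[
\hR=\frac1n\sum_{i=1}^nL\big(Z_i,\bar u_{O_i}(Z_i)\big),\qquad
\oR=\frac1n\sum_{i=1}^nR(O_i),\qquad R=R(\{1,\dots,k\}).
\]
Thus $\hR$ is the OOB estimate and $R$ is the risk of the whole fitted forest. The quantity $\oR$ is the usual target of cross-validation \cite{Bay}. It is the risk, given the data and the trees, of a predictor that is available at no cost: draw $J$ uniformly in $\{1,\dots,n\}$ and use the sub-forest $O_J$. A similar device appears in \cite{Bos}. We compare $\oR$ with $R$ in Remark \ref{rk:full} and Theorem \ref{th:smooth}.

\subsection{Distribution function estimator}
For real outputs, the OOB scores are $s_i=\bar u_{O_i}(Z_i)$. Their empirical distribution function and its target are
\[
\hG(t)=\frac1n\sum_{i=1}^n\ind_{\{s_i\le t\}},\qquad
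G(t)=\frac1n\sum_{i=1}^nP\{z:\bar u_{O_i}(z)\le t\}.
\]
We use the same letters for the corresponding measures.

\section{Consistency results}\label{s:res}

The letters $C$ and $c$ denote positive constants, which may change from line to line. They never depend on $n$, $k$, $P$ or $u$.

\begin{theo}\label{th:main}
Let the outputs be real, and let $L(z,v)$ be $\ind_{\{v\ge\alpha\}}$ or $\ind_{\{v>\alpha\}}$, with $\alpha\in\RR$. There is a universal constant $C$ such that
\begin{equation}\label{e:real}
\EE(\hR-\oR)^2\le C\min\Big\{\frac kn,\ \Big(\frac{\ln^8(nk)}{n}\Big)^{1/18}\Big\}.
\end{equation}
If the outputs are votes and $0<\alpha<1$, then
\begin{equation}\label{e:vote}
\EE(\hR-\oR)^2\le C_\alpha\,\frac{\min\{\sqrt k,\ \sqrt n\ln(nk)\}}{n}.
\end{equation}
\end{theo}

In particular, the OOB back-test of the quantiles of $F^b_{k,n}$ is consistent for any polynomial number of trees, which is the range considered in \cite{EM}. In binary classification we count a tie as half an error. This loss is the average of the two losses above with $\alpha=1/2$, so \eqref{e:vote} applies to it.

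\begin{prop}\label{pr:lower}
Consider binary classification with a constant covariate and a uniform label. Let $n$ be large enough and $k\ge1$. Breiman's forest satisfies
\[
\EE(\hR-\oR)^2\ge c\,\frac{\min\{\sqrt k,\sqrt n\}}n,
\]
and there is a base classifier for which
\[
\EE(\hR-\oR)^2\ge c\min\Big\{1,\ \frac1{\sqrt n}\Big\lfloor\frac{\ln k}{2\ln(2n)}\Big\rfloor\Big\}.
\]
\end{prop}

The worst-case mean squared error is therefore of exact order $\sqrt k/n$ for $k\le n$. Over all base classifiers, it tends to zero if $\ln k=o(\sqrt n)$, and it does not if $\ln k\ge\sqrt n\ln n$. The finiteness of the forest is thus essential.

\begin{remark}\label{rk:multi}
The bound $Ck/n$ also holds, with $C$ depending on $m$, for outputs in $\RR^m$ when $L$ is the indicator of an orthant. This covers the error of a plurality vote among $m+1$ classes, ties being counted as errors.
\end{remark}

\begin{remark}\label{rk:full}
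If $|u|\le1$, Markov's inequality and Lemma \ref{le:full} give, for all $\eta>0$,
\[
\EE|\oR-R|\le\PP\big(|\bar u(Z)-\alpha|\le\eta\big)+C\eta^{-2}(k^{-1}+n^{-1}).
\]
The first term cannot be dropped. If the trees err independently with probability $1/2-k^{-1/2}$, then $\EE R$ and $\EE\hR=\EE\oR$ have different limits, because a sub-forest has only about $k/e$ trees. This is why the assumption-free statements concern $\oR$.
\end{remark}

Prediction intervals use thresholds chosen from the data, and need a uniform result.

\begin{theo}\label{th:gc}
For arbitrary real outputs, $\Delta=\sup_t|\hG(t)-G(t)|$ satisfies
\[
\EE\Delta\le C(k/n)^{1/6}
\]
with a universal constant $C$. If $k/n\to\infty$, there are a law $P$ and a base learner for which $\liminf\EE\Delta\ge1/2$.
\end{theo}

\begin{cor}\label{co:pi}
Let $\widehat I$ be any data-dependent interval containing at least a fraction $1-\beta$ of the OOB scores, and let $\widehat C(\bx)=\{y:\bar u_{O_J}(\bx,y)\in\widehat I\}$. For a new observation $(\bX,Y)$,
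\[
\PP\big(Y\in\widehat C(\bX)\,\big|\,\cD_n,\Theta_1,\dots,\Theta_k\big)\ge1-\beta-\xi,
\]
where $\xi\ge0$ and $\EE\xi\le C(k/n)^{1/6}$. If $|u|\le1$, as for $F^b_{k,n}$, one may use the whole forest $\bar u$ after enlarging $\widehat I$ by $k^{-1/3}$ on each side. This adds $Ck^{-1/3}$ to the bound on $\EE\xi$.
\end{cor}

We turn to smooth losses. Let $P_n$ be the empirical measure of $\cD_n$.

\begin{theo}\label{th:smooth}
Let the outputs lie in the unit ball of a separable Hilbert space. Assume that on this ball $L(z,\cdot)$ and its gradient are bounded by $\Lambda$, and that the gradient is $\Lambda$-Lipschitz. Then
\begin{equation}\label{e:smooth1}
\EE(\hR-R)^2\le C_\Lambda(n^{-1}+k^{-2}).
\end{equation}
Moreover, let $u^\circ$ be any deterministic function with values in the ball. Put $L^\circ(z)=L(z,u^\circ(z))$ and $\varepsilon^2=\EE\|\bar u(Z)-u^\circ(Z)\|^2+k^{-1}+n^{-1}$. Then
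\begin{equation}\label{e:smooth2}
\EE\big(\hR-\oR-(P_n-P)L^\circ\big)^2\le C_\Lambda\Big(\frac{\varepsilon^2\ln(2+1/\varepsilon)}n+\frac1{k^2}\Big).
\end{equation}
\end{theo}

\begin{cor}\label{co:clt}
In Theorem \ref{th:smooth}, let $\Lambda$ be fixed, $k/\sqrt n\to\infty$, $\varepsilon\to0$ and $\liminf\var L^\circ(Z)>0$. If $\widehat\sigma^2$ is the sample variance of the $n$ OOB losses, then
\[
\sqrt n\,(\hR-\oR)/\widehat\sigma\ \longrightarrow\ \mathcal N(0,1)\quad\text{in distribution}.
\]
If the outputs and $u^\circ$ depend on $z$ only through $\bx$, and $\EE[\nabla L(Z,u^\circ(\bX))|\bX]=0$, then $\oR$ may be replaced by $R$.
\end{cor}

\begin{remark}
With $u^\circ=\EE\bar u$, the condition $\varepsilon\to0$ says only that the variance of the forest vanishes. The last assertion applies to consistent forests under the squared error with bounded responses. It also applies to example (d) under the weighted continuous ranked probability score $\int(v(t)-\ind_{\{y\le t\}})^2dw(t)$. If in addition $\varepsilon^2=o(n^{-1/2})$, a Taylor expansion gives $R-PL^\circ=o_\PP(n^{-1/2})$. The same interval then covers the population parameter $PL^\circ$, under the rate condition usually imposed with cross-fitting.
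\end{remark}

\section{On the influence of one observation in Random Forests}\label{s:infl}

In this section a bag consists of $n$ uniform draws from $N$ slots, with $N\in\{n-1,n\}$. The case $N=n-1$ describes a tree conditioned to miss a given observation. Let $I_j$ indicate that slot $j$ is in the bag, and let $\pi=\EE I_j\in[1/2,7/8]$. Events and random variables may also depend on further randomness.

\subsection{Smoothing by the bootstrap}
Item (2) below is the level-one inequality \cite{OD}, and item (3) is a form of the stability bound of \cite{SBW}.

\begin{lem}\label{le:boot}
The following hold.
\begin{enumerate}
\item $\PP(I_j=1\text{ for all }j\in S)\le\pi^{|S|}$ for every set $S$ of slots.
\item $\sum_j(\EE[I_j|E]-\pi)^2\le\ln(1/\PP(E))$ for every event $E$ with $\PP(E)>0$.
\item $\sum_j\|\EE[U|I_j=1]-\EE[U|I_j=0]\|^2\le C$ if $U$ is Hilbert-valued and $\|U\|\le1$.
\end{enumerate}
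\end{lem}

\begin{proof}
The $I_j$ are negatively associated \cite{DR}. Hence $\EE\prod h_j(I_j)\le\prod\EE h_j(I_j)$ for nonnegative functions $h_j$ that are all nondecreasing or all nonincreasing. This gives (1). Let $W=\sum a_j(I_j-\pi)$ with $\sum a_j^2=1$. Separating the positive and negative $a_j$ by the Cauchy--Schwarz inequality, and using Hoeffding's lemma, we get $\EE e^{tW}\le e^{t^2/4}$. Thus $e^{t\EE[W|E]}\le e^{t^2/4}/\PP(E)$, and optimizing in $t$ and $a$ gives (2). Also $\var W\le1/2$, so that $\sum_j\cov(U,I_j)^2\le\frac12\var U$ for real $U$. Summing over coordinates gives (3).
\end{proof}

For a function $f$ of independent observations, write $f=\sum_Sf_S$ for its Hoeffding decomposition, and $f^{(j)}$ for its value when observation $j$ is replaced by an independent copy. Recall \cite{ES,OD} that
\begin{equation}\label{e:dir}
\sum_j\EE\langle f-f^{(j)},g-g^{(j)}\rangle=2\sum_S|S|\,\EE\langle f_S,g_S\rangle .
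\end{equation}
Resampling is known to damp the terms of high order \cite{BS,WA}. We need the following form of this fact.

\begin{lem}\label{le:spec}
Let $U$ be a Hilbert-valued function of $\Theta$ and of the observations in the bag, with $\|U\|\le1$, and let $f=\EE_\Theta U$. Then
\begin{equation}\label{e:spec}
\sum_S\pi^{-|S|}\EE\|f_S\|^2\le1,
\end{equation}
and this remains true when some observations are held fixed. Consequently \eqref{e:dir} is at most $C$ whenever $\|g\|\le1$. With $v=\EE\|f-\EE f\|^2$, we also have
\begin{equation}\label{e:vlog}
\sum_j\EE\|f-f^{(j)}\|^2\le Cv\ln(1/v).
\end{equation}
\end{lem}

\begin{proof}
For fixed $\Theta$, the component $U_S$ vanishes unless $S$ is contained in the bag. The Cauchy--Schwarz inequality and Lemma \ref{le:boot}(1) give $\EE\|f_S\|^2\le\pi^{|S|}\EE\|U_S\|^2$, whence \eqref{e:spec}. The bound on \eqref{e:dir} follows from the Cauchy--Schwarz inequality and $|S|^2\le C\pi^{-|S|}$. Finally, Jensen's inequality with weights $\EE\|f_S\|^2/v$, $S\neq\emptyset$, gives $\ln(1/\pi)\sum|S|\EE\|f_S\|^2\le v\ln(1/v)$.
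\end{proof}

A forest is thus very close to a polynomial of logarithmic degree. Thresholds of such polynomials are controlled by the next lemma.

\begin{lem}\label{le:gl}
Let $g$ be a function of $M$ independent variables which is a sum of functions of at most $D$ variables each. For every nondecreasing $\Psi:\RR\to[0,1]$,
\[
\sum_{j=1}^M\EE|\Psi(g)-\Psi(g^{(j)})|\le8D\sqrt M .
\]
\end{lem}

On the discrete cube this is the asymptotic form of a conjecture of Gotsman and Linial \cite{GL}; see \cite{Kane} for earlier bounds. Neither the bound nor its operator proof is ours: we recall both from \cite{OAI}. Since we quote that work from memory, a full proof is given in Appendix \ref{s:app}.

\subsection{The law of a finite forest}
Removing an observation regrows a constant fraction of the trees. The \emph{law} of the sum of their outputs is nevertheless stable when $k=o(n)$, without any moment condition. An orthant is a product of half-lines $(t,\infty)$ or $[t,\infty)$, and $\mu^{*r}$ is the $r$-fold convolution of $\mu$.

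\begin{prop}\label{pr:orth}
Let $U$ be a random vector in $\RR^m$. Let $\Gamma$ be an event and $\mathcal J$ a set of slots such that $\PP(\Gamma,I_j=b)\ge c_0$ for $j\in\mathcal J$ and $b\in\{0,1\}$. Let $\mu_{j,b}$ be the law of $U$ given $\Gamma\cap\{I_j=b\}$, and put
\[
d_j=\max_{r\le k}\ \sup_{Q\text{ orthant}}\big|\mu_{j,1}^{*r}(Q)-\mu_{j,0}^{*r}(Q)\big| .
\]
Then $\sum_{j\in\mathcal J}d_j^2\le Ck$, where $C$ depends only on $m$ and $c_0$.
\end{prop}

\begin{proof}
All expectations and norms are taken under $\PP'=\PP(\cdot|\Gamma)$. After randomizing at the atoms, write each coordinate as $U_a=q_a(W_a)$, with $q_a$ nondecreasing and $W_a$ uniform on $(0,1)$. Let $\mathcal F$ be the class of bounded measurable functions $\psi$ such that
\begin{equation}\label{e:class}
|\psi(w)-\psi(w')|\le\sum_{a=1}^m|\psi_a(w_a)-\psi_a(w'_a)|
\end{equation}
for some bounded nondecreasing $\psi_a$ with $\var\psi_a(W_a)\le1$. Put $\rho_j=\sup_{\psi\in\mathcal F}|\cov(\psi(W),I_j)|$.

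\emph{Step 1: $\sum_j\rho_j^2\le C$.} For $h\ge0$, let $\EE_h$ be the conditional expectation given the cube of the grid of mesh $4^{-h}$ that contains $W$. Put $g_{j,h}=\EE_{h+1}I_j-\pi$. By martingale convergence,
\[
\cov(\psi,I_j)=\sum_{h\ge0}\EE\big[(\EE_{h+1}\psi-\EE_h\psi)\,g_{j,h}\big].
\]
Let $T_h$ be the event that some $W_a$ lies outside $[2^{-h},1-2^{-h})$. It is a union of cubes of the grid, and $\PP'(T_h)\le2m2^{-h}$.

Take $\psi\in\mathcal F$, with the $\psi_a$ centred. By monotonicity, $|\psi_a|\le2^{h/2}$ on $[2^{-h},1-2^{-h}]$. The squared oscillations of $\psi_a$ on the grid intervals of this range therefore sum to at most $4\cdot2^h$. Each interval has probability $4^{-h}$, so \eqref{e:class} gives $\|(\psi-\EE_h\psi)\ind_{T_h^c}\|_2\le2m2^{-h/2}$. It also gives $\var\psi\le m^2$. Hence
\begin{equation}\label{e:chain}
\rho_j\le\sum_{h\ge0}\big(2m2^{-h/2}\|g_{j,h}\|_2+m\|g_{j,h}\ind_{T_h}\|_2\big).
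\end{equation}
On a cube $E$ of mesh $4^{-h-1}$, Lemma \ref{le:boot}(2) gives $\sum_jg_{j,h}^2\le\ln(1/(c_0\PP'(E)))$. If $T$ is a union of such cubes with $\PP'(T)=\tau$, concavity of the logarithm yields
\[
\sum_j\|g_{j,h}\ind_T\|_2^2\le\tau\ln\frac{4^{m(h+1)}}{c_0\tau}.
\]
So the $h$-th term of \eqref{e:chain}, as a vector indexed by $j$, has Euclidean norm at most $C\sqrt{h+1}\,2^{-h/2}$. These norms are summable.

\emph{Step 2: $d_j\le C\sqrt k\,\rho_j$.} We have $\var I_j\ge c_0^2$, and since $d_j\le1$ we may assume $\rho_j^2\le c_0^2/2$. Fix $r\le k$ and $Q=\prod Q_a$. For $1\le i\le r$, let $S$ be a sum of independent vectors, $i-1$ of law $\mu_{j,1}$ and $r-i$ of law $\mu_{j,0}$. Put
\[
\psi(x)=\PP(x+S\in Q),\qquad\psi_a(x_a)=\PP(x_a+S_a\in Q_a).
\]
The $\psi_a$ are nondecreasing, \eqref{e:class} holds, and $\mu_{j,1}^{*r}(Q)-\mu_{j,0}^{*r}(Q)$ is the sum over $i$ of $\mu_{j,1}\psi-\mu_{j,0}\psi$.

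When $x$ has law $\mu_{j,1}$, the indicator of $\{x_a+S_a\in Q_a\}$ has $i$ orthogonal projections on single summands, each with the variance of $\psi_a(x_a)$. This variance is therefore at most $1/i$. Under $\mu_{j,0}$ it is at most $1/(r-i+1)$. With $\sigma^2=\max_a\var\psi_a(U_a)$, conditioning on $I_j$ gives
\[
\sigma^2\le\frac1i+\frac1{r-i+1}+\max_a\frac{\cov(\psi_a(U_a),I_j)^2}{\var I_j}
\le\frac1i+\frac1{r-i+1}+\frac{\sigma^2}2 .
\]
Thus $|\mu_{j,1}\psi-\mu_{j,0}\psi|\le\rho_j\sigma/c_0^2\le C\rho_j\big(i^{-1/2}+(r-i+1)^{-1/2}\big)$. It remains to sum over $i$.
\end{proof}

When $k$ exceeds $n$, the law of the sum need not be stable. The next two lemmas show that it changes essentially by a translation. For laws on $\RR$, define the metric
\[
\varrho(\mu,\nu)=\sup_{H\text{ half-line}}\Big|\ln\frac{\mu(H)+1/k}{\nu(H)+1/k}\Big|,
\]
and put $\lambda=\ln(nk)$ and $\eta=(\lambda^2/n)^{1/3}$.

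\begin{lem}\label{le:rel}
Let $\mu$ be the law of a real variable $U$, and $\mu_{j,b}$ its law given $I_j=b$. For $b\in\{0,1\}$,
\[
\frac1N\sum_j\min\{1,\varrho(\mu,\mu_{j,b})\}\le C\eta .
\]
\end{lem}

\begin{proof}
We may assume $\eta\le1$. Write $U=q(W)$ as before, and let
\[
e_j(w)=\frac{\PP(W\le w|I_j=b)}w-1=\pm\frac{\EE[I_j|W\le w]-\pi}{\PP(I_j=b)} .
\]
By Lemma \ref{le:boot}(2), $\sum_je_j(w)^2\le C\ln(1/w)$. Let $e_j$ be the maximum of $|e_j(w)|$ over $w=(1+\eta)^{-i}$, $i\ge0$, down to the first value below $\eta/k$. There are at most $C\lambda/\eta$ such values. Thus $\sum_je_j^2\le C\lambda^2/\eta$, and the average of the $e_j$ is at most $C\eta$. By monotonicity between these values, and since $\PP(W\le w|I_j=b)\le8w$,
\[
|\PP(W\le w|I_j=b)-w|\le C(e_j+\eta)(w+1/k)\quad\text{for all }w\in[0,1].
\]
This treats left half-lines. Apply the same argument to $1-W$ for right half-lines.
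\end{proof}

\begin{lem}\label{le:shift}
Given a law $\mu$ on $\RR$ and $\theta\in(0,1]$, there are $s\ge0$ and a function $\chi:\RR\to[-s,s]$ such that the following holds for $k/100\le r\le k$ and $S\sim\mu^{*r}$.
\begin{enumerate}
\item If $s>0$, then $\PP(t\le S\le t+s)\le C\theta$ for all $t$.
\item If $\varrho(\mu,\nu)\le\theta^3$, the Kolmogorov distance between $\nu^{*r}$ and the law of $S+r(\nu\chi-\mu\chi)$ is at most $C\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Translate so that $0$ is a median of $\mu$, and put $\kappa=1/(k\theta^2)\ge1/k$. If $\varrho(\mu,\nu)\le\theta^3$, every half-line satisfies
\begin{equation}\label{e:half}
|\nu(H)-\mu(H)|\le2\theta^3(\mu(H)+1/k).
\end{equation}
Suppose that $\mu(\RR\setminus\{0\})\le\kappa$. Either $H$ or its complement avoids $0$, so $\mu$ and $\nu$ are at Kolmogorov distance at most $4\theta/k$. Their convolution powers are at distance at most $4\theta$, and we take $s=0$.

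Otherwise choose $s>0$ with $\int\min(1,x^2/s^2)\,d\mu=\kappa$, rescale so that $s=1$, and let $\chi$ be the projection onto $[-1,1]$. Esseen's inequality \cite{Ess} states that
\[
\sup_t\PP(t\le S\le t+1)\le C\big(r\,\EE\min\{1,(U-U')^2\}\big)^{-1/2}
\]
for independent $U,U'$ of law $\mu$. As $0$ is a median, the expectation is at least $\kappa/2$. This proves (1).

Let $b=\nu\chi-\mu\chi$. Since $\mu|\chi|\le\sqrt\kappa$, integrating \eqref{e:half} gives $\nu|\chi|\le C\sqrt\kappa$ and $|b|\le C\theta^3\sqrt\kappa$. Let $\psi:\RR\to[0,1]$ be nondecreasing with $|\psi'|,|\psi''|\le C$. The derivative of $\psi-\psi'(0)\chi$ is at most $C|x|$ in absolute value on $(-1,1)$, and it equals $\psi'$, whose integral is at most $1$, outside. Integrating by parts on each side of $0$ and using \eqref{e:half}, we get
\[
\nu\psi-\mu\psi=\psi'(0)b+O(\theta^3\kappa).
\]
Moreover $|\psi'(x)-\psi'(0)|\le C|\chi(x)|$, so
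\[
\int(\psi(x-b)-\psi(x))\,d\nu=-\psi'(0)b+O(|b|\,\nu|\chi|+b^2).
\]
Adding these, $|\int\psi(x-b)\,d\nu-\mu\psi|\le C\theta^3\kappa=C\theta/k$. Averages of translates of $\psi$ satisfy the same hypotheses. Replacing the summands one at a time therefore gives $|\EE\psi(S'-rb)-\EE\psi(S)|\le C\theta$ for $S'\sim\nu^{*r}$. Let $\psi$ rise from $0$ to $1$ on an interval of length one, placed on either side of a threshold, and use (1) to obtain (2).
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{A covariance bound}
Let $Z_1',Z_2'$ be two further observations. Let $\cG$ be generated by all the observations, by $O_1$ and $O_2$, and by the $\Theta_\ell$ with $\ell\in O_1\cap O_2$. A prime on a quantity built from the trees of $O_1$ means that $Z_2$ is replaced by $Z_2'$. Define
\[
\delta(z)=\EE\big[L(z,\bar u_{O_1}(z))-L(z,\bar u'_{O_1}(z))\,\big|\,\cG\big],\qquad\delta=\delta(Z_1).
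\]
Double exchanges are a familiar tool in stability theory \cite{FV,Bay}. The point of the next lemma is that the regrown trees are averaged out before the square is taken.

\begin{lem}\label{le:cov}
For any bounded loss, $\EE(\hR-\oR)^2\le n^{-1}\EE L(Z_1,\bar u_{O_1}(Z_1))^2+\frac12\EE\delta^2$.
\end{lem}

\begin{proof}
The variables $D_i=L(Z_i,\bar u_{O_i}(Z_i))-R(O_i)$ are exchangeable. Since $Z_1$ is independent of the function $\bar u_{O_1}$, we have $\EE D_1^2\le\EE L(Z_1,\bar u_{O_1}(Z_1))^2$. Next, $\EE D_1D_2=\EE g_1g_2$, where
\[
g_i=L(Z_i,\bar u_{O_i}(Z_i))-L(Z_i',\bar u_{O_i}(Z_i')).
\]
Given $\cG$, the variables $g_1$ and $g_2$ depend on the disjoint families of trees $O_1\setminus O_2$ and $O_2\setminus O_1$. Hence $\EE g_1g_2=\EE\gamma_1\gamma_2$ with $\gamma_i=\EE[g_i|\cG]$. The exchange $\tau_i$ of $Z_i$ and $Z_i'$ preserves the joint law, and $\gamma_i\circ\tau_i=-\gamma_i$. Therefore
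\[
\EE\gamma_1\gamma_2=\tfrac14\EE(\gamma_1-\gamma_1\circ\tau_2)(\gamma_2-\gamma_2\circ\tau_1)
\le\tfrac14\EE(\delta(Z_1)-\delta(Z_1'))^2\le\tfrac12\EE\delta^2 .
\]
The last step uses that the function $\delta(\cdot)$ is independent of $(Z_1,Z_1')$.
\end{proof}

We use the following notation. Put $K=|O_1|$ and $r=|O_1\setminus O_2|$. These are binomial, with $k$ trials and success probabilities at least $1/4$ and $1/8$. Given the observations, let $\mu$ be the law of $u_\ell(Z_1)$ for a tree that misses slot $1$. Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be its laws when, in addition, slot $2$ is in or out of the bag. Given $\cG$, the $r$ outputs from $O_1\setminus O_2$ are i.i.d.\ with law $\mu_{\rm in}$. Note that $\mu'_{\rm out}=\mu_{\rm out}$. For bounded outputs, let $f$, $a$, $a_0$ be the means of $\mu$, $\mu_{\rm in}$, $\mu_{\rm out}$. Then
\begin{equation}\label{e:fa}
f=\pi a+(1-\pi)a_0,\qquad f-f'=\pi(a-a').
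\end{equation}
Since $Z_2,\dots,Z_n$ are exchangeable, a bound from Section \ref{s:infl} on a sum over slots, divided by $n-1$, bounds the expectation of the term of slot $2$.

\subsection{Proof of Theorem \ref{th:main} for votes}
By Lemma \ref{le:cov}, it suffices to bound $\EE\delta^2$. Constants may depend on $\alpha$. There is a $\cG$-measurable $x$ such that $\delta=\varphi(a)-\varphi(a')$, with $\varphi(t)=\PP(\mathrm{Bin}(r,t)\ge x)$. Differentiating, and using the Cauchy--Schwarz inequality for the second bound, gives
\begin{equation}\label{e:slope}
0\le\frac{d\varphi}{dt}\le\min\Big\{k,\sqrt{\frac k{t(1-t)}}\Big\}.
\end{equation}
Let $\Phi(t)$ be the expected loss of $K$ independent Bernoulli$(t)$ votes, averaged over $K$. It is nondecreasing and $k$-Lipschitz, and we extend it by constants outside $[0,1]$. By \eqref{e:fa}, $\delta$ has the sign of $f-f'$, so
\begin{equation}\label{e:sign}
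\EE\big[|\delta|\,\big|\,\text{observations}\big]=|\Phi(f)-\Phi(f')| .
\end{equation}

\emph{The bound $\ln(nk)/\sqrt n$.} Fix $Z_1$, and let $g$ be the part of degree at most $D$ in the Hoeffding decomposition of $f$. By \eqref{e:spec}, $\EE(f-g)^2\le\pi^D$. Lemma \ref{le:gl} and \eqref{e:sign} give
\[
\EE\delta^2\le\EE|\Phi(f)-\Phi(f')|\le2k\pi^{D/2}+8D/\sqrt{n-1}.
\]
Take $D=\lceil C\ln(nk)\rceil$.

\emph{The bound $\sqrt k/n$.} Let $\beta=\min(\alpha,1-\alpha)$. By Lemma \ref{le:boot}(3), outside an event of probability $C/n$ the numbers $a,a'$, and hence $f,f'$, belong to $A=[a_0-\beta/8,a_0+\beta/8]$. We then distinguish two cases.

If $a_0\in[\beta/4,1-\beta/4]$, then $|\delta|\le C\sqrt k|f-f'|$ by \eqref{e:slope}.

Otherwise $A$ is at distance at least $\beta/2$ from $\alpha$. The derivative of $\Phi$ at $t$ is $\EE[K\,\PP(\mathrm{Bin}(K-1,t)=x_K|K)]$, where $x_K\in[\alpha K-1,\alpha K]$. By Hoeffding's inequality it is at most $Cke^{-ck}$ on $A$. Since $|\delta|\le2k|f-f'|$, \eqref{e:sign} shows that the conditional mean of $\delta^2$ is at most $C(f-f')^2$.

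Using \eqref{e:sign} in the first case as well, we obtain
\[
\EE\delta^2\le\frac Cn+C\sqrt k\,\EE(f-f')(\Phi(f)-\Phi(f'))+C\,\EE(f-f')^2 .
\]
Both expectations are at most $C/n$ by Lemma \ref{le:spec}. This proves \eqref{e:vote}.\qed

\subsection{Proof of Theorem \ref{th:main} for real outputs}
If $K=0$, then $\delta=0$. Otherwise $\delta=\mu_{\rm in}^{*r}(Q)-(\mu'_{\rm in})^{*r}(Q)$ for a $\cG$-measurable half-line $Q$. Comparing both terms with $\mu_{\rm out}^{*r}(Q)$, Proposition \ref{pr:orth} gives $\EE\delta^2\le Ck/n$. The same argument with orthants proves Remark \ref{rk:multi}.

For the second bound, put $\theta=(\lambda^8/n)^{1/18}$, so that $\eta=\theta^6/\lambda^2$. We may assume that $\theta\le1$ and, by the first bound, that $k\ge\sqrt n$. Then $K\ge r\ge k/100$ outside an event of probability $Ce^{-ck}\le C\theta$. Let $M=\lceil\lambda^2/\theta^2\rceil\le\lceil n^{1/4}\rceil$.

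Apply Lemma \ref{le:rel}, passing through $\mu_{\rm out}$. It shows that $\min\{1,\varrho(\mu,\mu')\}$ and $\min\{1,\varrho(\mu_{\rm in},\mu'_{\rm in})\}$ have mean at most $C\eta$. Let $\mu^0$ be obtained from $\mu$ by replacing $Z_2,\dots,Z_{M+1}$ with fresh copies. The triangle inequality and Markov's inequality give
\begin{equation}\label{e:bad}
\PP\big(\varrho(\mu_{\rm in},\mu_{\rm in}')>\theta^3\big)+\PP\big(\varrho(\mu^0,\mu)>\theta^3\big)\le CM\eta/\theta^3\le C\theta .
\end{equation}
Let $\Phi(\mu)$ now denote the expected loss of $K$ independent outputs of law $\mu$, averaged over $K$.

\emph{Step 1.} Suppose that $\varrho(\mu_{\rm in},\mu'_{\rm in})\le\theta^3$ and $r\ge k/100$. By Lemma \ref{le:shift}, $(\mu'_{\rm in})^{*r}$ is within $C\theta$ of a translate of $\mu_{\rm in}^{*r}$. The direction of the translation depends only on the observations. So there is a sign $\varsigma$, depending only on the observations, with $\varsigma\delta\ge-C\theta$. Thus $|\delta|\le\varsigma\delta+C\theta$, and
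\begin{equation}\label{e:step1}
\EE\delta^2\le\EE|\delta|\le\EE|\Phi(\mu)-\Phi(\mu')|+C\theta .
\end{equation}

\emph{Step 2.} Condition on $Z_1$, on $Z_{M+2},\dots,Z_n$ and on the fresh copies. This fixes $\mu^0$. Take $s$ and $\chi$ from Lemma \ref{le:shift} for $\mu^0$. Let $\Psi(t)$ be the value of $\Phi$ at the translate of $\mu^0$ by $t-\mu^0\chi$; it is nondecreasing in $t$. When $\varrho(\mu^0,\mu)\le\theta^3$, we have $|\Phi(\mu)-\Psi(\mu\chi)|\le C\theta$.

If $s=0$, then $\mu\chi=0$ and we put $g=0$. If $s>0$, Lemma \ref{le:spec} applies to $\mu\chi/s$ as a function of $Z_2,\dots,Z_{M+1}$. Let $g$ be the part of $\mu\chi$ of degree at most $D=\lceil C\lambda\rceil$. Then $|\mu\chi-g|\le s/k$ outside an event of probability $k^2\pi^D\le1/n$, and in that case $|\Psi(\mu\chi)-\Psi(g)|\le C\theta$ by Lemma \ref{le:shift}(1).

With \eqref{e:bad}, this shows that $\EE|\Phi(\mu)-\Psi(g)|\le C\theta$. We apply Lemma \ref{le:gl} conditionally and average over the $M$ free observations:
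\[
\EE|\Phi(\mu)-\Phi(\mu')|\le8D/\sqrt M+C\theta\le C\theta .
\]
Now \eqref{e:step1} and Lemma \ref{le:cov} prove \eqref{e:real}.\qed

\subsection{Proof of Theorem \ref{th:gc}}
The counterexample is in Appendix \ref{s:app}. For the upper bound, denote left limits by $\hG_-$ and $G_-$. We claim that
\begin{equation}\label{e:cvm}
\Delta^3\le8\int(\hG-G)^2dG+8\int(\hG_--G_-)^2dG .
\end{equation}
If $G(t_0)-\hG(t_0)=x>0$, then $G-\hG\ge x/2$ on $\{t\le t_0:G(t)\ge G(t_0)-x/2\}$. If $\hG(t_0)-G(t_0)=x>0$, then $\hG_--G_-\ge x/2$ on $\{t>t_0:G_-(t)\le G(t_0)+x/2\}$. Both sets have $G$-measure at least $x/2$, which proves the claim.

We bound the mean of the first integral; the second is identical with strict inequalities. Let $Z''$ be one more observation, and put $s_i'=\bar u_{O_i}(Z_i')$ and $t=\bar u_{O_3}(Z'')$. Expanding the integral as an average over three indices gives
\[
\EE\int(\hG-G)^2dG\le\frac3n+\Big|\EE\big(\ind_{\{s_1\le t\}}-\ind_{\{s_1'\le t\}}\big)\big(\ind_{\{s_2\le t\}}-\ind_{\{s_2'\le t\}}\big)\Big| .
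\]
It suffices to show, for $z\in\{Z_2,Z_2'\}$ and $s=\bar u_{O_2}(z)$, that
\begin{equation}\label{e:swap}
|\PP(s_1\le t,\ s\le t)-\PP(s_1'\le t,\ s\le t)|\le C\sqrt{k/n}.
\end{equation}
After exchanging $Z_1$ and $Z_1'$, the second probability becomes the first one, except that the trees outside $O_1$ are grown with $Z_1'$ in slot $1$.

Condition on the observations, on $O_1,O_2,O_3$ and on the trees of $O_1$. The event is that $(t-s_1,t-s)$ lies in an orthant. A tree $\ell\notin O_1$ contributes to this vector the summand
\[
U=\frac{(1-I_3)u_\ell(Z'')}{|O_3|\vee1}\,(1,1)-\frac{(1-I_2)u_\ell(z)}{|O_2|\vee1}\,(0,1).
\]
The summands are independent. They are identically distributed within each of the four classes given by the value of $(I_2,I_3)$. For each class, apply Proposition \ref{pr:orth} to $U$, with $\Gamma$ the event defining the class, $\mathcal J=\{1,4,\dots,n\}$, and the denominators treated as constants. One may take $c_0$ universal.

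The law of $U$ given $\Gamma$ and $I_1=0$ does not depend on the content of slot $1$. Replacing $Z_1$ by $Z_1'$ in one class therefore changes the conditional probability by at most $d_1+d_1'$, where $d_1'$ is computed with $Z_1'$. The denominators are independent of the observations, so exchangeability over $\mathcal J$ gives $\EE d_1^2=\EE d_1'^2\le Ck/n$. Treating the classes in turn proves \eqref{e:swap}. By \eqref{e:cvm}, $\EE\Delta^3\le C\sqrt{k/n}$.\qed

\begin{proof}[Proof of Corollary \ref{co:pi}]
The conditional coverage is $G(\widehat I)\ge\hG(\widehat I)-2\Delta$. For the second assertion we may assume $k\le n$. The additional loss is at most the conditional probability that $|\bar u_{O_J}(Z)-\bar u(Z)|>k^{-1/3}$. Its mean is at most $Ck^{-1/3}$ by Lemma \ref{le:full}.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}
Constants may depend on $\Lambda$. Apply Lemma \ref{le:cov} to the loss $L(z,v)-L^\circ(z)$, which leaves $\delta$ unchanged. By Lemma \ref{le:full}, the first term is at most $C\varepsilon^2/n$.

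Let $K\ge1$. Given $\cG$, the vectors $\bar u_{O_1}(Z_1)$ and $\bar u'_{O_1}(Z_1)$ have variance at most $1/K$, and their means differ by $r(a-a')/K$. A Taylor expansion around these means gives $|\delta|\le\Lambda\|a-a'\|+\Lambda/K$. Hence
\[
\EE\delta^2\le C\,\EE\|f-f'\|^2+Ck^{-2}.
\]
Regard $f$ as a function of $Z_2,\dots,Z_n$ with values in the Hilbert space of square-integrable functions of $z$. Its variance is at most $\EE\|\bar u_{O_1}(Z_1)-u^\circ(Z_1)\|^2\le C\varepsilon^2$. Now \eqref{e:vlog} gives \eqref{e:smooth2}.

With $w_\ell$, $\omega$ and $V$ as in Lemma \ref{le:full}, another Taylor expansion gives
\begin{equation}\label{e:taylor}
\oR-R=\sum_{\ell=1}^k\Big(w_\ell-\frac1k\Big)\int\langle\nabla L(z,\bar u(z)),u_\ell(z)\rangle\,dP(z)+O(V).
\end{equation}
Thus $|\oR-R|\le C(\omega+V)$. Together with \eqref{e:smooth2} for $u^\circ=0$, this proves \eqref{e:smooth1}.\qed

\begin{proof}[Proof of Corollary \ref{co:clt}]
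By \eqref{e:smooth2}, $\hR-\oR=(P_n-P)L^\circ+o_\PP(n^{-1/2})$. Each OOB loss is within $C\varepsilon$ of $L^\circ(Z_i)$ in $L^2$, so $\widehat\sigma^2-\var L^\circ(Z)\to0$ in probability. The central limit theorem for bounded triangular arrays gives the first assertion. Under the additional hypothesis, subtracting $\nabla L(z,u^\circ(z))$ from the gradient in \eqref{e:taylor} does not change the integrals. Hence
\[
|\oR-R|\le C\omega\int\|\bar u-u^\circ\|\,dP+CV=o_\PP(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Conclusion}\label{s:concl}

OOB validation can be justified for the forests that are run in practice, including in situations where the forest itself is inconsistent. The proofs use only the bootstrap and the averaging of trees, so they apply to any splitting rule. They also show that the number of trees has a statistical role. With $k=o(n)$, the randomness of the forest is enough to validate thresholds chosen from the data. Fixed thresholds tolerate many more trees, but not arbitrarily many.

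Some questions remain open. We do not expect the exponents $1/18$ and $1/6$ to be optimal, and the constants have not been computed. For more than two classes, our bound requires $k=o(n)$. Finally, the confidence intervals obtained here concern risks, and the coverage is averaged over the covariate. They do not provide intervals for a conditional quantile at a given point.

\begin{thebibliography}{99}
\bibitem{Bay} P. Bayle, A. Bayle, L. Janson and L. Mackey. Cross-validation confidence intervals for test error. \emph{NeurIPS}, 2020.
\bibitem{BB} M. Bian and R. F. Barber. Training-conditional coverage for distribution-free predictive inference. \emph{Electron. J. Stat.}, 17, 2023.
\bibitem{Bos} H. Bostr\"om, H. Linusson, T. L\"ofstr\"om and U. Johansson. Accelerating difficulty estimation for conformal regression forests. \emph{Ann. Math. Artif. Intell.}, 81, 2017.
\bibitem{Br96} L. Breiman. Out-of-bag estimation. Technical report, University of California, Berkeley, 1996.
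\bibitem{Br01} L. Breiman. Random forests. \emph{Machine Learning}, 45, 2001.
\bibitem{BS} A. Buja and W. Stuetzle. Observations on bagging. \emph{Statist. Sinica}, 16, 2006.
\bibitem{CSA} Q. Chen, V. Syrgkanis and M. Austern. Debiased machine learning without sample-splitting for stable estimators. \emph{NeurIPS}, 2022.
\bibitem{Chi} C.-M. Chi, P. Vossler, Y. Fan and J. Lv. Asymptotic properties of high-dimensional random forests. \emph{Ann. Statist.}, 50, 2022.
\bibitem{DW} L. Devroye and T. Wagner. Distribution-free performance bounds for potential function rules. \emph{IEEE Trans. Inform. Theory}, 25, 1979.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms}, 13, 1998.
\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9, 1981.
\bibitem{EM} K. Elie-Dit-Cosaque and V. Maume-Deschamps. Random forest estimation of conditional distribution functions and conditional quantiles. arXiv:2006.06998.
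\bibitem{Ess} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 9, 1968.
\bibitem{FV} V. Feldman and J. Vondr\'ak. Generalization bounds for uniformly stable algorithms. \emph{NeurIPS}, 2018.
\bibitem{GL} C. Gotsman and N. Linial. Spectral properties of threshold functions. \emph{Combinatorica}, 14, 1994.
\bibitem{GKR} C. Gupta, A. K. Kuchibhotla and A. Ramdas. Nested conformal prediction and quantile out-of-bag ensemble methods. \emph{Pattern Recognition}, 127, 2022.
\bibitem{Deep} \emph{Inconsistency of deep random forests}. arXiv:2612.06569, 2026.
\bibitem{Joh} U. Johansson, H. Bostr\"om, T. L\"ofstr\"om and H. Linusson. Regression conformal prediction with random forests. \emph{Machine Learning}, 97, 2014.
\bibitem{Kane} D. M. Kane. The correct exponent for the Gotsman--Linial conjecture. \emph{Comput. Complexity}, 23, 2014.
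\bibitem{KXB} B. Kim, C. Xu and R. F. Barber. Predictive inference is free with the jackknife+-after-bootstrap. \emph{NeurIPS}, 2020.
\bibitem{LB} R. Liang and R. F. Barber. Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Ann. Statist.}, 53, 2025.
\bibitem{Mei} N. Meinshausen. Quantile regression forests. \emph{J. Mach. Learn. Res.}, 7, 2006.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OAI} OpenAI. Average sensitivity of polynomial threshold functions. Preprint, 2026 (quoted from memory).
\bibitem{Raj} S. Rajanala, S. Bates, T. Hastie and R. Tibshirani. Confidence intervals for the generalisation error of random forests. Preprint, 2022.
\bibitem{RP} B. Ramosaj and M. Pauly. Consistent estimation of residual variance with random forest out-of-bag errors. \emph{Statist. Probab. Lett.}, 151, 2019.
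\bibitem{RW} W. Rogers and T. Wagner. A finite sample distribution-free performance bound for local discrimination rules. \emph{Ann. Statist.}, 6, 1978.
\bibitem{SBV} E. Scornet, G. Biau and J.-P. Vert. Consistency of random forests. \emph{Ann. Statist.}, 43, 2015.
\bibitem{SBW} J. A. Soloff, R. F. Barber and R. Willett. Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem{WA} S. Wager and S. Athey. Estimation and inference of heterogeneous treatment effects using random forests. \emph{J. Amer. Statist. Assoc.}, 113, 2018.
\bibitem{Wit} H. S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28, 1975.
\bibitem{XCT} Z. Xu, Y. Cai and Y. S. Tan. On stopping rules and spatial adaptation for CART. arXiv:2608.15649, 2026.
\bibitem{Zha} H. Zhang, J. Zimmerman, D. Nettleton and D. J. Nordman. Random forest prediction intervals. \emph{Amer. Statist.}, 74, 2020.
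\end{thebibliography}

\appendix
\section{Technical complements}\label{s:app}

We first compare the sub-forests with the whole forest.

\begin{lem}\label{le:full}
Assume $\|u\|\le1$, and put
\[
V=\frac1n\sum_i\int\|\bar u_{O_i}-\bar u\|^2dP,\qquad
w_\ell=\frac1n\sum_i\frac{\ind_{\{\ell\in O_i\}}}{|O_i|\vee1},\qquad
\omega=\sum_\ell\Big|w_\ell-\frac1k\Big| .
\]
Then $\|V\|_2\le C(k^{-1}+n^{-1})$ and $\|\omega\|_2\le C(k^{-1}+n^{-1/2})$.
\end{lem}

\begin{proof}
Given the data, let $f_0$ be the mean output of a tree at $z$, and $f_i$ that of a tree missing $i$. Lemma \ref{le:boot}(3) gives $\sum_i\|f_i-f_0\|^2\le C$. The fourth moments of $\|\bar u-f_0\|$ and $\|\bar u_{O_i}-f_i\|$ are at most $Ck^{-2}$ and $C\,\EE(1+|O_i|)^{-2}\le Ck^{-2}$. This proves the first bound.

Next, $\EE w_1=\PP(O_1\ne\emptyset)/k$ and $\PP(O_1=\emptyset)\le(3/4)^k$. Each of the $n$ ratios averaged in $w_1$ has second moment at most $Ck^{-2}$. The indicators $I_1,\dots,I_n$ of a bag are exchangeable and negatively correlated, so their correlation is at most $1/(n-1)$ in absolute value. The maximal correlation of a sequence of independent pairs is the largest maximal correlation of one pair \cite{Wit}. The same bound therefore holds between any function of $O_1$ and any function of $O_2$. Thus $\var w_1\le C/(nk^2)$, and $\|\omega\|_2\le k\|w_1-1/k\|_2$ gives the second bound.
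\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gl}]
Since $\Psi=\int_0^1\ind_{\{\Psi>t\}}dt$, it suffices to treat indicators of half-lines. Draw two copies of each variable, condition on them, and choose between them by uniform signs $x\in\{-1,1\}^M$. Then $g$ is a polynomial of degree at most $D$ in $x$. After a small shift of the threshold, we must show that
\[
A:=\sum_j\PP\big(\sign p(x)\ne\sign p(x^{\oplus j})\big)\le8D\sqrt M
\]
for a polynomial $p$ of degree at most $D$ with no zero on the cube. Here $x^{\oplus j}$ is $x$ with its $j$-th sign changed. The argument below is the one we attribute to \cite{OAI}.

For matrices indexed by the cube, put $\|T\|^2=2^{-M}\sum_{x,y}|T_{xy}|^2$. Let $V_r=\{\sqrt{|p|}\,q:\deg q\le r\}$, and let $\Pi_r$ be the orthogonal projection onto $V_r\ominus V_{r-1}$, for the counting measure. Its rank is $\binom Mr$. Put $T=\sum_r(r-M/2)\Pi_r$, so that $\|T\|^2=M/4$.

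Multiplication by $x_j$ is a symmetric orthogonal matrix $X_j$ that maps $V_r$ into $V_{r+1}$. Hence $\Pi_sX_j\Pi_r=0$ for $|s-r|>1$. With the unitary matrix $U=\sum_r\mathrm i^r\Pi_r$, it follows that
\[
TX_j-X_jT=\frac{UX_jU^*-U^*X_jU}{2\mathrm i}.
\]
This matrix has operator norm at most $1$, and its entries are $(y_j-x_j)T_{xy}$. In particular $|T_{xy}|\le1/2$ for $x\ne y$. Let $a_t$ be the contribution to $\|T\|^2$ of the pairs at Hamming distance $t$. Summing $\|TX_j-X_jT\|^2\le1$ over $j$ gives $\sum_tta_t\le M/4=\sum_ta_t$. So $\sum_{t\ge2}a_t\le a_0$, and
\begin{equation}\label{e:edges}
a_1\ge M/4-2a_0 .
\end{equation}

Let $H$ be multiplication by $h(x)=\sign p(x)\prod_jx_j$. Polynomials of degree less than $M$ are orthogonal to $\prod_jx_j$, so $\Pi_sH\Pi_r=0$ when $r+s<M-D$. The numbers $\|\Pi_sH\Pi_r\|^2$ define a law for $(r,s)$ whose marginals are both $\mathrm{Bin}(M,1/2)$. Under it, $\xi=r-M/2$ and $\zeta=M/2-s$ have the same distribution, and $\zeta-\xi\le D$. The function $\phi(t)=t|t|$ satisfies
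\[
\tfrac12(t-t')^2\le|\phi(t)-\phi(t')|\le|t-t'|(|t|+|t'|),
\]
and $\EE\phi(\xi)=\EE\phi(\zeta)$. Therefore
\[
\|TH+HT\|^2=\EE(\xi-\zeta)^2\le4\EE(\phi(\zeta)-\phi(\xi))_+\le4D\,\EE(|\xi|+|\zeta|)\le4D\sqrt M .
\]
The entries of $TH+HT$ are $(h(x)+h(y))T_{xy}$. We have $h(x)=h(y)$ on the diagonal and on the edges where $p$ changes sign. If $b$ is the contribution of these edges to $a_1$, then $a_0+b\le D\sqrt M$. The other edges contribute at most $(M-A)/4$. By \eqref{e:edges}, $A\le8a_0+4b\le8D\sqrt M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Code the labels by $\pm1$, and put $N=n-1$. Let $\widehat y_i\in\{-1,0,1\}$ be the sign of the sum of the labels predicted by the trees of $O_i$. Then $\hR-\oR=-\frac1{2n}\sum_iY_i\widehat y_i$. Write $\EE[\widehat y_i|\cD_n]=\Psi(\sum_{j\ne i}Y_j)$ and $S=Y_3+\dots+Y_n$. Conditioning on $\cD_n$, using Jensen's inequality and expanding the square, we get
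\begin{equation}\label{e:low}
\EE(\hR-\oR)^2\ge\frac{n-1}{16n}\,\EE\big(\Psi(S+1)-\Psi(S-1)\big)^2 .
\end{equation}
We use two standard binomial estimates. Each possible value $s$ of $S$ with $|s|\le\sqrt n+2$ has probability at least $c/\sqrt n$. The sign of a sum of $m\ge1$ independent signs of mean $t\ge0$ has mean at least $c\min(1,t\sqrt m)$.

With a constant covariate, Breiman's tree predicts the majority label of its bootstrap sample, ties being broken at random. Let $w$ be the least integer not smaller than $\sqrt{n/k}$ that has the parity of $N$. When the $N$ labels sum to $w$, the prediction of a tree has mean at least $c/\sqrt k$. Hence $\Psi(w)=-\Psi(-w)\ge c$. Apply the Cauchy--Schwarz inequality to the $w$ increments of $\Psi$ between $-w$ and $w$. The right side of \eqref{e:low} is then at least $c/(w\sqrt n)$, which is the first claim.

For the second claim, let $D$ be the integer part of $\min\{\sqrt n,\ln k/(2\ln(2n))\}$, and assume $D\ge1$. Let $t_1,\dots,t_D$ be the $D$ possible values of $S$ closest to $0$. The classifier reads the first $D$ bootstrap labels and returns a random sign of mean
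\[
\prod_{j=1}^D\frac{Y_j^\star-t_j/N}2 .
\]
When the $N$ labels sum to $s$, its mean prediction is $\prod_j\frac{s-t_j}{2N}$. By parity, this is at least $(2N)^{-D}\ge k^{-1/2}$ in absolute value. It changes sign between $s=t_j-1$ and $s=t_j+1$. Thus $|\Psi(t_j+1)-\Psi(t_j-1)|\ge c$ for each $j$, and \eqref{e:low} is at least $cD/\sqrt n$.
\end{proof}

\begin{proof}[The counterexample in Theorem \ref{th:gc}]
Let $Y$ be standard normal, and let the output be the residual $u(z)=y+\frac{n-1}n\sum_{j=1}^nY_j^\star$. Given the data and $O_i\ne\emptyset$, the score $s_i$ has mean $S=\sum_jY_j$, and
\[
\EE\big[(s_i-S)^2\ind_{\{O_i\ne\emptyset\}}\big]\le Cn/k\longrightarrow0 .
\]
For every $x>0$, the $\hG$-mass of $[S-x,S+x]$ therefore tends to $1$ in probability. On the other hand, each nonempty $O_i$ contributes to $G$ a normal law of variance one. The $G$-mass of this interval is thus at most $x+o_\PP(1)$. Hence $2\Delta\ge1-x-o_\PP(1)$, and $x$ is arbitrary.
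\end{proof}

\end{document}
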